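\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fI}{\mathfrak{I}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\title[Positive braids and homology of type-\textit{B} Artin groups]
{Positive braids, shuffle bimodules,\\ and the homology of type-\textit{B} Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


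\begin{document}

\begin{abstract}
In this paper, we give a short algebraic proof of Hoang's theorem that the homology of type-\textit{B} Artin groups, with coefficients arising from a separable left-braided vector space, is Ext of a bimodule over a quantum shuffle algebra. In the algebra of positive braids, the left ideals generated by the antisymmetrizers have a common basis. It follows that the antisymmetrizers generate a free resolution for the braid group, and the associated cochain complex is the two-sided bar complex of the bimodule. Configuration spaces, Poincar\'e duality, and Hochschild complexes are not needed.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

Shuffles have been part of the cohomology of braid groups since the work of Fuks \cite{fuk70}, where they give the incidence numbers between Fox--Neuwirth cells of configuration spaces. Markaryan \cite{mar96} and Callegaro \cite{cal06} later used divided power algebras to treat certain twisted coefficients. For all Artin groups of finite type, a small free resolution was obtained algebraically by Squier \cite{squ94} and topologically by Salvetti and De Concini \cite{sal94,dcs96}; further algebraic resolutions appear in \cite{dl03}. Weinstein \cite{wei26} has recently combined Salvetti complexes with bar complexes to compute the integral cohomology of several classical families.

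Let $k$ be a field, and write $A_n$ for the braid group on $n$ strands. A \textit{braided vector space} $V$ gives an action of $A_n$ on $V^{\otimes n}$, and summing this action over shuffles makes $\bigoplus_n V^{\otimes n}$ into the \textit{quantum shuffle algebra} $\fA(V)$. Ellenberg, Tran, and Westerland showed that this algebra determines the homology of the braid groups (see also \cite{ks20}). Below, $V^*_\epsilon$ is the dual of $V$ with its braiding negated, and Ext is indexed by homological degree followed by internal degree.

\begin{thm}[\cite{etw17}]\label{thm:etw}
For every braided vector space $V$,
\[ H_q(A_n;V^{\otimes n}) \cong \Ext^{n-q,n}_{\fA(V^*_\epsilon)}(k,k). \]
\end{thm}

Hoang found the counterpart for the Artin group $B_n$ of type \textit{B}. The input is now a \textit{separable left-braided vector space} $(V,W)$, which provides both an action of $B_n$ on $V^{\otimes n}\otimes W$ and an $\fA(V)$-bimodule $\fM(V,W)$. The definitions are recalled in Section~\ref{sec:alg}.

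\begin{thm}[\cite{hoa22}]\label{thm:main}
Let $(V,W)$ be a separable left-braided vector space over $k$. Put $\fA=\fA(V^*_\epsilon)$, $\fM=\fM(V^*_\epsilon,W^*)$, and $\fA^e=\fA\otimes\fA^{op}$. For all $n\ge 0$ and all $q$,
\[ H_q(B_n;V^{\otimes n}\otimes W) \cong \Ext^{n-q,n+1}_{\fA^e}(\fM,k). \]
\end{thm}

The proof in \cite{hoa22} first describes the induced representation of $A_{n+1}$ through explicit coset representatives. It then invokes the twisted Fox--Neuwirth complex of \cite[Theorem 4.3]{etw17}, Poincar\'e duality, and the asphericity of configuration space. Finally, it identifies the homology of the resulting complex with Tor by means of an embedding into a Hochschild complex and two homotopies. Another route, taken in \cite[\S4]{hoa22} and \cite{hoa23}, constructs cells for configuration spaces of the punctured plane. Our purpose is to prove Theorem~\ref{thm:main} by linear algebra in the group algebra of the braid group.

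\textit{Outline of the argument.} Each subset $J\subseteq\{1,\dots,n\}$ has an antisymmetrizer $\Omega_J\in kA_{n+1}$. The left ideals $kA_{n+1}\Omega_J$ are free of rank one and shrink as $J$ grows, so their inclusions form a complex $P_*$. On positive braids, all these ideals are spanned by subsets of a single explicit basis (Lemma~\ref{lem:basis}). This splits the positive part of $P_*$ into chain complexes of simplices, and shows that $P_*$ resolves $k$. The quotient of two successive antisymmetrizers is a sum of shuffles. Hence maps from $P_*$ to the degree $n+1$ part of the bimodule form its two-sided bar complex, with $J$ recording the places where there is no bar. Shapiro's lemma finishes the proof.

Apart from textbook facts on permutations and homological algebra, we quote two results: Garside's theorem on divisibility of positive braids (Theorem~\ref{thm:garside}) and the description of $B_n$ as a subgroup of $A_{n+1}$ (Proposition~\ref{prop:stab}). We use no result of \cite{etw17,hoa22,hoa23}, and we do not assume the exactness of any resolution for braid groups.

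Several of the ideas have earlier sources. The use of Shapiro's lemma, the complex $F_*$ of Section~\ref{ssec:bar}, and the operator $c$ of Section~\ref{ssec:lbvs} are from \cite{hoa22}. Up to conventions, $P_*$ is the resolution of \cite{squ94,dcs96}, and the possibility of using the Salvetti complex is mentioned in \cite{hoa22}. The idea of deriving exactness from top-degree terms and least common multiples is Squier's, and the reduction to positive braids goes back to Deligne \cite{del72}. Our basis, which resembles Solomon's basis for the group algebra of a Coxeter group \cite{sol68}, turns Squier's idea into a direct sum decomposition; a different resolution is split in a similar way in \cite{jvn21}. The contribution here is the resulting direct proof of Theorem~\ref{thm:main}.


\section{Shuffles and braid representations}\label{sec:alg}

In this section, we will fix notation for positive braids and recall the objects in Theorem~\ref{thm:main}. Unadorned tensor products are taken over $k$, and $n\ge0$ is a fixed integer.


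\subsection{Positive braids and antisymmetrizers}\label{ssec:pos}

Let $G=A_{n+1}$, with standard generators $\sigma_j$ for $j\in[n]=\{1,\dots,n\}$, and let $G^+\subseteq G$ be the monoid they generate. The map $G\to S_{n+1}$ sends $\sigma_j$ to $s_j=(j\;\,j+1)$. A permutation $w$ of length $\ell(w)$ has a \textit{lift} $\tilde w\in G^+$, obtained by replacing each $s_j$ by $\sigma_j$ in any reduced word for $w$. Thus $\widetilde{uv}=\tilde u\tilde v$ whenever $\ell(uv)=\ell(u)+\ell(v)$.

For $J\subseteq[n]$, cut the sequence $1,\dots,n+1$ between $j$ and $j+1$ for every $j\notin J$, and call the pieces the \textit{blocks} of $J$. The permutations preserving each block form the subgroup $S_J=\langle s_j:j\in J\rangle$. Let $\Delta_J$ be the lift of its unique longest element, and put $\Delta=\Delta_{[n]}$.

\begin{thm}[{\cite{gar69,bs72}; see also \cite[\S4]{pao26}}]\label{thm:garside}
\leavevmode
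\begin{enumerate}
\item An element of $G^+$ lies in $G^+\Delta_J$ if and only if it lies in $G^+\sigma_j$ for every $j\in J$.
\item For every $g\in G$, we have $\Delta^m g\in G^+$ for all sufficiently large $m$.
\end{enumerate}
\end{thm}

For $K\subseteq J\subseteq[n]$, define elements of the monoid algebra $kG^+$ by
\[ \Omega_J=\sum_{w\in S_J}(-1)^{\ell(w)}\tilde w
\qquad\text{and}\qquad
\Sh_{J,K}=\sum_{\gamma}(-1)^{\ell(\gamma)}\tilde\gamma, \]
where $\gamma$ runs over the elements of $S_J$ that are increasing on each block of $K$. Every $w\in S_J$ factors uniquely as $\gamma u$ with $\gamma$ of this kind and $u\in S_K$, and the lengths add \cite[\S1.10]{hum90}. Therefore
\begin{equation}\label{eq:factor}
\Omega_J=\Sh_{J,K}\,\Omega_K .
\end{equation}

Grade $kG$ by giving each $\sigma_j$ degree $1$, and write $\tp(x)$ for the nonzero component of highest degree of an element $x\neq0$. Since $\tp(\Omega_J)=\pm\Delta_J$ is invertible, any $x\ne 0$ satisfies
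\begin{equation}\label{eq:top}
x\Omega_J\neq0 \qquad\text{and}\qquad \tp(x\Omega_J)=\pm\tp(x)\Delta_J .
\end{equation}


\subsection{Separable left-braided vector spaces}\label{ssec:lbvs}

The group $B_n$ has generators $\sigma_1,\dots,\sigma_{n-1},\tau_n$. The $\sigma_i$ satisfy the braid relations, $\tau_n$ commutes with $\sigma_i$ for $i<n-1$, and $(\sigma_{n-1}\tau_n)^2=(\tau_n\sigma_{n-1})^2$. The group $B_0$ is trivial.

\begin{prop}[\cite{cri99,kp02}]\label{prop:stab}
Sending $\sigma_i\mapsto\sigma_i$ and $\tau_n\mapsto\sigma_n^2$ identifies $B_n$ with the subgroup of $A_{n+1}$ whose underlying permutations fix $n+1$.
\end{prop}

If $f$ is a map defined on a tensor product of two spaces, $f_i$ will denote $f$ applied to the factors $i$ and $i+1$ of a longer tensor product. A \textit{braided vector space} is a finite dimensional space $V$ with an automorphism $\sigma$ of $V\otimes V$ such that $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ on $V^{\otimes3}$.

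\begin{defn}[\cite{hoa22}]\label{defn:sep}
A \textit{separable left-braided vector space} consists of a braided vector space $(V,\sigma)$, a finite dimensional space $W$, and isomorphisms $\tau:V\otimes W\to V\otimes W$ and $\varphi:V\otimes W\to W\otimes V$ satisfying the following identities on $V\otimes V\otimes W$:
\begin{enumerate}
\item[(a)] $\sigma_1\tau_2\sigma_1\tau_2=\tau_2\sigma_1\tau_2\sigma_1$;
\item[(b)] $\sigma_2\varphi_1\varphi_2=\varphi_1\varphi_2\sigma_1$;
\item[(c)] $\tau_1\varphi_2=\varphi_2\sigma_1\tau_2\sigma_1^{-1}$.
\end{enumerate}
\end{defn}

By (a), the group $B_n$ acts on $V^{\otimes n}\otimes W$, each generator acting by the operator of the same name. Now put
\[ L_p=\bigoplus_{i=1}^{p}V^{\otimes i-1}\otimes W\otimes V^{\otimes p-i}, \]
and let $c$ be the automorphism of $(V\otimes V)\oplus(V\otimes W)\oplus(W\otimes V)$ given on the three summands by $\sigma$, $\varphi$, and $\psi:=\tau\varphi^{-1}$, respectively.

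\begin{lem}\label{lem:braid}
Identities \textup{(a)--(c)} together are equivalent to $c_1c_2c_1=c_2c_1c_2$ on $L_3$. In particular, $\sigma_i\mapsto c_i$ defines an action of $A_p$ on $L_p$.
\end{lem}

\begin{proof}
On $V\otimes V\otimes W$ the equation is (b). Assume (b). On $V\otimes W\otimes V$, precomposing the two sides with the isomorphism $\varphi_2$ gives
\[ (\psi_1\sigma_2\varphi_1)\varphi_2=\tau_1\varphi_2\sigma_1
\qquad\text{and}\qquad
(\varphi_2\sigma_1\psi_2)\varphi_2=\varphi_2\sigma_1\tau_2, \]
whose equality is (c). Assume (c) as well. On $W\otimes V\otimes V$, precomposing with $\varphi_1\varphi_2$ gives
\begin{align*}
(\sigma_1\psi_2\psi_1)\varphi_1\varphi_2&=\sigma_1\psi_2\tau_1\varphi_2=\sigma_1\tau_2\sigma_1\tau_2\sigma_1^{-1},\\
(\psi_2\psi_1\sigma_2)\varphi_1\varphi_2&=\psi_2\tau_1\varphi_2\sigma_1=\tau_2\sigma_1\tau_2,
\end{align*}
whose equality is (a). For the last claim, the braid equation also holds on $V^{\otimes 3}$, and $c_i$ commutes with $c_j$ for $|i-j|>1$ because they act on disjoint factors.
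\end{proof}

\begin{prop}\label{prop:shapiro}
$H^*(B_n;V^{\otimes n}\otimes W)\cong H^*(G;L_{n+1})$.
\end{prop}

\begin{proof}
The group $G$ permutes the $n+1$ summands of $L_{n+1}$ transitively, through $S_{n+1}$. By Proposition~\ref{prop:stab}, the stabilizer of the last summand $V^{\otimes n}\otimes W$ is $B_n$. It acts there in the given way, since $c_n^2=\psi_n\varphi_n=\tau_n$. A finite sum whose summands are permuted transitively is coinduced from the stabilizer of one summand, so Shapiro's lemma applies \cite[III.5.3, III.5.9, III.6.2]{bro82}.
\end{proof}


\subsection{The shuffle algebra and its bimodule}\label{ssec:bimod}

A $(p,r)$-\textit{shuffle} is an element of $S_{p+r}$ that is increasing on the first $p$ and on the last $r$ letters.

\begin{defn}[\cite{ros98,hoa22}]\label{defn:M}
Let $\fA(V)=\bigoplus_{p\ge0}V^{\otimes p}$ and $\fM(V,W)=\bigoplus_{p\ge1}L_p$, both graded by $p$. For $x$ of degree $p$ and $y$ of degree $r$, at most one of which is in $\fM(V,W)$, put
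\[ x\star y=\sum_{\gamma}\tilde\gamma(x\otimes y), \]
where $\gamma$ runs over the $(p,r)$-shuffles and braids act through $c$.
\end{defn}

These products make $\fA(V)$ an algebra and $\fM(V,W)$ a bimodule over it. Indeed, each bracketing of a triple product is the sum of the lifts of all permutations increasing on the three blocks, by the factorization of permutations used for \eqref{eq:factor}.

Two operations preserve the identities of Definition~\ref{defn:sep}. The \textit{dual} $(V^*,W^*)$ carries the inverse transposes of $\sigma,\tau,\varphi$, so that $(V^*)^{\otimes n}\otimes W^*$ is the dual representation of $B_n$. The \textit{sign twist} $(V_\epsilon,W)$ carries $-\sigma,\tau,-\varphi$. The twist replaces $c$ by $-c$, so the products in $\fA(V_\epsilon)$ and $\fM(V_\epsilon,W)$ are
\begin{equation}\label{eq:twist}
x\star y=\sum_{\gamma}(-1)^{\ell(\gamma)}\tilde\gamma(x\otimes y),
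\end{equation}
where braids still act through the untwisted $c$.


\section{Homology of type-\textit{B} Artin groups}\label{sec:main}

In this section, we will construct the resolution $P_*$, recall the bar complex of a bimodule, and compare the two.


\subsection{A resolution by left ideals}\label{ssec:res}

For $b\in G^+$, define
\[ D(b)=\{j\in[n]: b\in G^+\sigma_j\}
\qquad\text{and}\qquad
\hat b=b\,\Delta_{D(b)}^{-1}\,\Omega_{D(b)} . \]
Theorem~\ref{thm:garside}(1) says that $b\in G^+\Delta_J$ exactly when $J\subseteq D(b)$. In particular $\hat b\in kG^+\Omega_{D(b)}$, and $\tp(\hat b)=\pm b$ by \eqref{eq:top}.

\begin{lem}\label{lem:basis}
For every $J\subseteq[n]$, the elements $\hat b$ with $J\subseteq D(b)$ form a $k$-basis of $kG^+\Omega_J$.
\end{lem}

\begin{proof}
They lie in $kG^+\Omega_J$ by \eqref{eq:factor}. They are linearly independent because their top components are, up to sign, distinct braids. Let $x$ be a nonzero element of $kG^+\Omega_J$. By \eqref{eq:top}, $\tp(x)$ is a linear combination of braids $b\in G^+\Delta_J$, and these satisfy $J\subseteq D(b)$. Subtracting multiples of the corresponding $\hat b$ removes the top component of $x$. Degrees in $kG^+$ are nonnegative, so repeating this step reduces $x$ to zero.
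\end{proof}

By \eqref{eq:factor}, we have $kG\,\Omega_J\subseteq kG\,\Omega_K$ whenever $K\subseteq J$. Form the external direct sums
\[ P_q=\bigoplus_{J\subseteq[n],\ |J|=q}kG\,\Omega_J, \]
and write $(x,J)$ for the element $x$ of the summand indexed by $J$. The usual simplicial formula
\[ \partial(x,J)=\sum_{j\in J}(-1)^{\#\{i\in J\,:\,i<j\}}\,(x,J\setminus\{j\}) \]
makes $P_*$ a complex of left $kG$-modules.

\begin{prop}\label{prop:res}
$P_*$ is a free resolution of the trivial $kG$-module $k$.
\end{prop}

\begin{proof}
By \eqref{eq:top}, $kG\,\Omega_J$ is free on the generator $\Omega_J$. Since $\Omega_\emptyset=1$ and $\Omega_{\{j\}}=1-\sigma_j$, we have $H_0(P_*)=kG/\sum_j kG(1-\sigma_j)=k$.

Consider the subcomplex $P^+_*=\bigoplus_J kG^+\Omega_J$. By Lemma~\ref{lem:basis}, it has a basis consisting of the pairs $(\hat b,J)$ with $b\in G^+$ and $J\subseteq D(b)$. The differential does not change $b$. Hence $P_*^+$ is the direct sum, over all $b$, of the augmented chain complexes of the simplices with vertex sets $D(b)$, with the empty face in degree $0$. Such a complex is exact if $D(b)\ne\emptyset$, and is concentrated in degree $0$ otherwise. So $H_q(P^+_*)=0$ for $q>0$.

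Finally, let $z\in P_q$ be a cycle with $q>0$. By Theorem~\ref{thm:garside}(2), $\Delta^m z\in P^+_q$ for some $m$. Then $\Delta^m z=\partial y$ for some $y$, and $z=\partial(\Delta^{-m}y)$.
\end{proof}


\subsection{The bar complex of a bimodule}\label{ssec:bar}

Let $A=k\oplus I$ be a graded algebra, where $I$ is the part of positive degree, and let $M$ be a graded $A$-bimodule. Regard $k=A/I$ as a bimodule. Define
\[ F_p(M)=\bigoplus_{a+b=p}I^{\otimes a}\otimes M\otimes I^{\otimes b},
\qquad d=\sum_{m=1}^{p}(-1)^{m-1}d_m, \]
where $d_m$ multiplies the factors $m$ and $m+1$. The differential preserves internal degree, and we write $F_{*,N}(M)$ for the part of internal degree $N$.

\begin{lem}\label{lem:bar}
$H_p(F_{*,N}(M))\cong\Tor^{A^e}_{p,N}(M,k)$.
\end{lem}

\begin{proof}
Let $R_a=I^{\otimes a}\otimes A$ and $R'_b=A\otimes I^{\otimes b}$ be the normalized bar resolutions of $k$ by free right and left $A$-modules \cite[X.2]{mac63}. In both, we take the differential to be the alternating sum of the multiplications of adjacent factors, starting with a plus sign. The complex $R\otimes R'$ consists of free bimodules, with $A$ acting on the right through $R$ and on the left through $R'$. By the K\"unneth formula it resolves $k\otimes k=k$. Thus Tor is the homology of
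\[ M\otimes_{A^e}(R\otimes R')=R\otimes_A M\otimes_A R'. \]
In bidegree $(a,b)$ this is $I^{\otimes a}\otimes M\otimes I^{\otimes b}$, and its differential $d_R\otimes1+(-1)^a\,1\otimes d_{R'}$ is $d$.
\end{proof}


\subsection{Proof of the main theorem}\label{ssec:main}

We first prove the cohomological form of the result, in which no duals appear.

\begin{thm}\label{thm:tor}
Let $(V,W)$ be a separable left-braided vector space, and put $\fA=\fA(V_\epsilon)$ and $\fM=\fM(V_\epsilon,W)$. Then
\[ H^q(B_n;V^{\otimes n}\otimes W)\cong\Tor^{\fA^e}_{n-q,n+1}(\fM,k). \]
\end{thm}

\begin{proof}
Write $L=L_{n+1}$. By Propositions~\ref{prop:shapiro} and~\ref{prop:res}, the left side is the cohomology of $\Hom_G(P_*,L)$. By Lemma~\ref{lem:bar}, it suffices to identify this complex with $F_{n-*,n+1}(\fM)$.

Evaluation on the free generators $\Omega_J$ gives $\Hom_G(P_q,L)=\bigoplus_{|J|=q}L$. By \eqref{eq:factor}, the coboundary maps the summand $J$ to the summand $J\cup\{j\}$, for each $j\notin J$, by
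\begin{equation}\label{eq:cobdry}
(-1)^{\#\{i\in J\,:\,i<j\}}\,\Sh_{J\cup\{j\},J}.
\end{equation}

On the other side, $F_{n-q,n+1}(\fM)$ is a sum of tensor products of $n$ copies of $V$ and one copy of $W$, with the factors grouped into $n-q+1$ nonempty consecutive blocks. The block containing $W$ is the factor from $\fM$. These groupings are the block decompositions of the subsets $J\subseteq[n]$ with $|J|=q$. Summing over the position of $W$ gives $F_{n-q,n+1}(\fM)=\bigoplus_{|J|=q}L$.

Let $j$ be the $m^{\mathrm{th}}$ smallest element of $[n]\setminus J$. On the summand $J$, the map $d_m$ multiplies the two blocks on either side of the cut at $j$. The shuffles of these two blocks are exactly the elements of $S_{J\cup\{j\}}$ that are increasing on each block of $J$. Since $\sigma_i$ acts on $L$ through the factors $i$ and $i+1$ alone, \eqref{eq:twist} shows that $d_m=\Sh_{J\cup\{j\},J}$. So $d$ maps the summand $J$ to the summand $J\cup\{j\}$ by
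\begin{equation}\label{eq:bardiff}
(-1)^{\#\{i\in[n]\setminus J\,:\,i<j\}}\,\Sh_{J\cup\{j\},J}.
\end{equation}

The exponents in \eqref{eq:cobdry} and \eqref{eq:bardiff} add up to $j-1$. Multiplying each summand $J$ by $\prod_{i\in J}(-1)^{i-1}$ is therefore an isomorphism between the two complexes.
\end{proof}

\begin{cor}\label{cor:main}
Theorem~\ref{thm:main} holds.
\end{cor}

\begin{proof}
Let $U=V^{\otimes n}\otimes W$, $\fA=\fA(V^*_\epsilon)$, and $\fM=\fM(V^*_\epsilon,W^*)$. Applying Theorem~\ref{thm:tor} to $(V^*,W^*)$ gives
\[ H_q(B_n;U)^*\cong H^q(B_n;U^*)\cong\Tor^{\fA^e}_{n-q,n+1}(\fM,k). \]
These spaces are finite dimensional, because $F_{*,n+1}(\fM)$ is. For a graded free resolution $Q$ of $\fM$, we have $\Hom_{\fA^e}(Q,k)=(Q\otimes_{\fA^e}k)^*$ in each internal degree. Hence dualizing once more yields
\[ H_q(B_n;U)\cong\Ext^{n-q,n+1}_{\fA^e}(\fM,k). \qedhere \]
\end{proof}

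The result is the same if the dual is defined by transposes rather than inverse transposes. In that convention one transposes $c$, which preserves the braid equation. By Lemma~\ref{lem:braid}, this gives a separable left-braided vector space with structure maps $\sigma^t,\tau^t,\psi^t$. Its $B_n$-representation is the pullback of $U^*$ along the automorphism of $B_n$ that inverts every generator, and so has the same cohomology as $U^*$.

The argument also contains a proof of Theorem~\ref{thm:etw}. With $L$ replaced by $V^{\otimes n+1}$, the same comparison identifies $\Hom_G(P_q,V^{\otimes n+1})$ with the internal degree $n+1$ part of $\fI^{\otimes n+1-q}$, where $\fI$ is the positive-degree part of $\fA(V_\epsilon)$. This is the bar complex computing $\Tor^{\fA(V_\epsilon)}(k,k)$, and one dualizes as above.

\begin{exmp}
For $n=1$, the basis of Lemma~\ref{lem:basis} consists of $1$ and the elements $\sigma_1^{m}(1-\sigma_1)$ with $m\ge0$. The resolution is the inclusion $kG(1-\sigma_1)\subset kG$. Both complexes in the proof of Theorem~\ref{thm:tor} are the map $1-c$ on $(V\otimes W)\oplus(W\otimes V)$. Its kernel $\Tor_{1,2}$ and its cokernel $\Tor_{0,2}$ are the invariants and the coinvariants of $\tau$ on $V\otimes W$, which are $H^0$ and $H^1$ of $B_1\cong\mathbb{Z}$.
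\end{exmp}


\end{document}
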